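\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\iu}{\mathbf{i}}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On seven dimensional quaternionic contact structures\\ with closed fundamental form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Conti, Fern\'andez and Santisteban: in dimension seven, an integrable quaternionic contact structure can have closed fundamental $4$-form and non-zero torsion endomorphism. The proof consists in differentiating one explicit $1$-form on a half-space of $\R^7$. Moreover, we show that infinitely many Aloff--Wallach spaces carry such a structure, so there are also compact, simply connected, homogeneous examples.
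\end{abstract}

\vskip15pt{\small\textbf{2020 MSC classification}: 53C26; 53C17; 53C30}\vskip5pt

\section{Introduction}

Quaternionic contact (qc) structures go back to Biquard \cite{Biq1,Biq2}, who studied them as boundaries at infinity of quaternionic K\"ahler metrics. Such a structure is a codimension three distribution $H$ on a manifold of dimension $4n+3$, cut out locally by $1$-forms whose differentials induce an almost quaternion Hermitian structure on $H$. Once the metric on $H$ is fixed, there are a canonical complement $V$ of $H$ and a canonical connection, the Biquard connection. For $n=1$ this requires an extra condition, found by Duchemin \cite{D} and called integrability.

Two basic invariants of a qc manifold are its fundamental $4$-form $\Omega$ and the torsion endomorphisms $T_\xi\colon H\to H$, $\xi\in V$, of the Biquard connection. Ivanov and Vassilev \cite{IV} proved that, for $n>1$, the conditions $d\Omega=0$ and $T_\xi=0$ for all $\xi$ are equivalent. For $n=1$ the second condition still implies the first \cite{IMV}, and the converse was left open in \cite[Remark~1.3]{IV}. Conti, Fern\'andez and Santisteban showed that it fails.

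\begin{theorem}[{\cite[Theorem 1.1]{CFS}}]\label{main}
In dimension seven there exist integrable qc manifolds whose fundamental $4$-form is closed and whose torsion endomorphism is not zero.
\end{theorem}

The examples in \cite{CFS} are two solvable Lie groups, which come out of a classification of qc Lie algebras with a normal ascending flag. The classification is not needed once their structure constants are known, but one must still verify the Jacobi identity for seven structure equations. The torsion is then obtained in \cite{CFS} from the connection forms and the Ricci forms, by means of curvature identities. Earlier left invariant examples, with and without torsion, were constructed in \cite{AFISV}. We know of no other proof of Theorem~\ref{main} in the literature.

To prove Theorem~\ref{main}, we use instead the $\R^3$-valued $1$-form
\[
\eta=dt-s\,dx+t\times dx,\qquad s>0,\quad x,t\in\R^3,
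\]
where $\times$ is the cross product. Its Reeb vector fields are the coordinate fields $\partial/\partial t_i$, and their flows shear an orthonormal coframe of $H$. A shear changes the metric, which forces the torsion to be non-zero. It does not change the volume form of $H$, and in dimension seven $\Omega$ is a multiple of that volume form. There is no Jacobi identity to check and no curvature to compute.

In Section~2 we recall the definitions and express $\Omega$ and the torsion in a coframe. Section~3.1 contains the proof of Theorem~\ref{main}. Section~3.2, which is not needed for that proof, gives compact homogeneous examples of infinitely many homotopy types.

\section{Integrable qc structures and adapted coframes}

In this section we fix the notation and prove the one lemma that we need. Throughout, $M$ has dimension seven, $(i,j,k)$ is any cyclic permutation of $(1,2,3)$, and $r,m\in\{1,2,3\}$.

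A \emph{qc structure} on $M$ consists of a rank four distribution $H$, a metric $g$ on $H$ and a rank three bundle $\mathbb{Q}$ of endomorphisms of $H$, subject to the following local condition. There are $1$-forms $\eta_1,\eta_2,\eta_3$ with common kernel $H$, and $g$-orthogonal almost complex structures $I_1,I_2,I_3$ spanning $\mathbb{Q}$, such that $I_1I_2=-I_2I_1=I_3$ and
\[
d\eta_r(X,Y)=2g(I_rX,Y),\qquad X,Y\in H.
\]
The structure is \emph{integrable} if there are local vector fields $\xi_1,\xi_2,\xi_3$ with
\begin{equation}\label{reeb}
\eta_r(\xi_m)=\delta_{rm},\qquad
d\eta_r(\xi_m,X)+d\eta_m(\xi_r,X)=0,\quad X\in H.
\end{equation}
These \emph{Reeb vector fields} are then unique \cite{D}, and they span a complement $V$ of $H$. We extend $g$ and the $2$-forms $\omega_r=g(I_r\cdot,\cdot)$ to $TM$ so that they vanish when one argument lies in $V$. The \emph{fundamental $4$-form} is
\[
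\Omega=\omega_1\wedge\omega_1+\omega_2\wedge\omega_2+\omega_3\wedge\omega_3.
\]

An integrable qc structure has a Biquard connection $\nabla$ \cite{Biq2,D}. Of its defining properties we use only that \emph{$\nabla$ preserves $H$, $V$ and $g$}. For $\xi\in V$, the \emph{torsion endomorphism} $T_\xi$ sends $X\in H$ to the $H$-component of
\[
T(\xi,X)=\nabla_\xi X-\nabla_X\xi-[\xi,X].
\]

\begin{definition}
A coframe $e^0,e^1,e^2,e^3,\eta_1,\eta_2,\eta_3$ is \emph{adapted} if there are $1$-forms $\beta_1,\beta_2,\beta_3$ such that
\begin{equation}\label{adapted}
d\eta_i=2(e^0\wedge e^i+e^j\wedge e^k)+\eta_j\wedge\beta_k-\eta_k\wedge\beta_j
\mod \Span{\eta_r\wedge\eta_m}.
\end{equation}
We write $e_0,e_1,e_2,e_3,\xi_1,\xi_2,\xi_3$ for the dual frame.
\end{definition}

The following lemma is standard. Adapted coframes are used in the same way in \cite{CFS}, and \eqref{torsion} is the known identity $2g(T_\xi X,X)=(\mathcal{L}_\xi g)(X,X)$; see \cite[Section~2.1]{IMV}.

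\begin{lemma}\label{lemma}
An adapted coframe defines an integrable qc structure with metric $g=\sum_a e^a\otimes e^a$, Reeb vector fields $\xi_r$ and fundamental form $\Omega=6\,e^0\wedge e^1\wedge e^2\wedge e^3$. Its torsion endomorphism satisfies
\begin{equation}\label{torsion}
g(T_\xi X,X)=\sum_{a=0}^3 e^a(X)\,de^a(\xi,X),\qquad \xi\in V,\quad X\in H.
\end{equation}
\end{lemma}

\begin{proof}
Identify $e_0,\dots,e_3$ with the standard basis of the quaternions, and let $I_1,I_2,I_3$ be left multiplication by the imaginary units. Then $\omega_i=e^0\wedge e^i+e^j\wedge e^k$, so \eqref{adapted} gives $d\eta_i=2\omega_i$ on $H$. For $X\in H$ it also gives
\[
d\eta_i(\xi_i,X)=0,\qquad d\eta_i(\xi_j,X)=\beta_k(X)=-d\eta_j(\xi_i,X),
\]
which is \eqref{reeb}. Each $\omega_i\wedge\omega_i$ equals $2\,e^0\wedge e^1\wedge e^2\wedge e^3$.

Both sides of \eqref{torsion} are tensorial, so we may assume that the functions $e^a(X)$ are constant. Then $g(\nabla_\xi X,X)=0$, because $X$ has constant length, and $g(\nabla_X\xi,X)=0$, because $\nabla_X\xi\in V$. Hence $g(T_\xi X,X)=-g([\xi,X],X)$, and \eqref{torsion} follows from $de^a(\xi,X)=-e^a([\xi,X])$.
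\end{proof}

\section{Examples with closed fundamental form and non-zero torsion}

In this section we apply Lemma~\ref{lemma} to two examples. The first one proves Theorem~\ref{main}.

\subsection{Example 1 (a half-space)}

Let $M\subset\R^7$ be the half-space $s>0$, with coordinates $s,x_1,x_2,x_3,t_1,t_2,t_3$, and put
\begin{equation}\label{eta}
\eta_i=dt_i-s\,dx_i+t_j\,dx_k-t_k\,dx_j.
\end{equation}

\begin{theorem}\label{halfspace}
The forms \eqref{eta} define an integrable qc structure on $M$ such that $d\Omega=0$ and the torsion endomorphism is non-zero at every point.
\end{theorem}

\begin{proof}
Set $\theta=-ds+t_1dx_1+t_2dx_2+t_3dx_3$. Differentiating \eqref{eta} gives
\[
d\eta_i=-ds\wedge dx_i+dt_j\wedge dx_k-dt_k\wedge dx_j.
\]
Using \eqref{eta} to eliminate $dt_j$ and $dt_k$, we have
\begin{align*}
dt_j\wedge dx_k&=\eta_j\wedge dx_k+s\,dx_j\wedge dx_k+t_k\,dx_k\wedge dx_i,\\
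-dt_k\wedge dx_j&=-\eta_k\wedge dx_j+s\,dx_j\wedge dx_k+t_j\,dx_j\wedge dx_i,
\end{align*}
and therefore
\[
d\eta_i=\theta\wedge dx_i+2s\,dx_j\wedge dx_k+\eta_j\wedge dx_k-\eta_k\wedge dx_j.
\]
This is \eqref{adapted} with
\[
e^0=\frac{\theta}{2\sqrt{s}},\qquad e^r=\sqrt{s}\,dx_r,\qquad \beta_r=dx_r.
\]
The forms $e^0,e^r,\eta_r$ are triangular with respect to $ds,dx_r,dt_r$, so they are a coframe, and $\xi_r=\partial/\partial t_r$. By Lemma~\ref{lemma} we obtain an integrable qc structure, and
\[
\Omega=6\,e^0\wedge e^1\wedge e^2\wedge e^3=-3s\,ds\wedge dx_1\wedge dx_2\wedge dx_3
\]
is closed. Finally, $\xi_1\hook de^0=dx_1/(2\sqrt{s})=e^1/(2s)$ and $\xi_1\hook de^r=0$. Thus \eqref{torsion}, applied to $X=e_0+e_1$, yields
\[
g(T_{\xi_1}X,X)=\frac{1}{2s}\neq0.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Example 2 (Aloff--Wallach spaces)}

For coprime positive integers $p,q$, consider
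\[
W_{p,q}=\SU(3)/K,\qquad K=\{\diag(z^p,z^q,z^{-p-q}) : |z|=1\}.
\]
These manifolds are compact and simply connected. The group $H^4(W_{p,q};\mathbb{Z})$ is cyclic of order $p^2+pq+q^2$ \cite{AW}, so infinitely many homotopy types occur.

The distribution that we use is not new. It is the horizontal distribution of the fibration $W_{p,q}\to\mathbb{CP}^2$, one of the homogeneous fat bundles classified by B\'erard-Bergery \cite{BB} (see also \cite{Z}). It is also known that fat distributions of rank four in dimension seven are qc \cite{D,vE}. What we add is the integrability and the computation of $\Omega$ and of the torsion.

\begin{theorem}\label{compact}
The space $W_{p,q}$ has an $\SU(3)$-invariant integrable qc structure with $d\Omega=0$. If $p\neq q$, its torsion endomorphism is non-zero at every point.
\end{theorem}

\begin{proof}
Write $\iu=\sqrt{-1}$, and write the left invariant Maurer--Cartan form of $\SU(3)$ as
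\[
\phi=\begin{pmatrix}\phi_1&w&u\\-\bar w&\phi_2&v\\-\bar u&-\bar v&\phi_3\end{pmatrix},
\]
where the $\phi_r$ are imaginary with sum zero. The equation $d\phi=-\phi\wedge\phi$ reads
\begin{equation}\label{mc}
\begin{aligned}
d\phi_1&=u\wedge\bar u+w\wedge\bar w, & du&=(\phi_3-\phi_1)\wedge u-w\wedge v,\\
d\phi_2&=v\wedge\bar v-w\wedge\bar w, & dv&=(\phi_3-\phi_2)\wedge v+\bar w\wedge u,\\
d\phi_3&=-u\wedge\bar u-v\wedge\bar v,\quad & dw&=(\phi_2-\phi_1)\wedge w+u\wedge\bar v.
\end{aligned}
\end{equation}
Define seven real $1$-forms by
\begin{align*}
e^0+\iu e^1&=\sqrt{q}\,u, & e^2+\iu e^3&=\sqrt{p}\,\bar v,\\
\eta_1&=\iu(q\phi_1-p\phi_2), & \eta_2+\iu\eta_3&=2\sqrt{pq}\,w.
\end{align*}
Their common kernel is the Lie algebra of $K$. Hence any local section of $\SU(3)\to W_{p,q}$ pulls them back to a coframe, which we denote by the same letters. With $\omega_i=e^0\wedge e^i+e^j\wedge e^k$, equations \eqref{mc} give
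\begin{align*}
d\eta_1&=2\omega_1+\frac{p+q}{2pq}\,\eta_2\wedge\eta_3,\\
d(\eta_2+\iu\eta_3)&=2(\omega_2+\iu\omega_3)+(\phi_2-\phi_1)\wedge(\eta_2+\iu\eta_3).
\end{align*}
So the coframe is adapted, with $\iu\beta_1=\phi_2-\phi_1$ and $\beta_2=\beta_3=0$.

A change of section fixes $\eta_1$ and multiplies $u,v,w$ by functions of modulus one. It therefore preserves $H$, $g$ and $\Span{\omega_1,\omega_2,\omega_3}$. Thus the local structures given by Lemma~\ref{lemma} agree on overlaps, and the resulting integrable qc structure is invariant because $\phi$ is. By \eqref{mc}, the form $\Omega$ is locally a constant multiple of $d\phi_3\wedge d\phi_3$, so it is closed.

Now take $\xi=2\sqrt{pq}\,\xi_2$, so that $w(\xi)=1$ and $u(\xi)=v(\xi)=0$. Since the $\phi_r(\xi)$ are imaginary, \eqref{torsion} and \eqref{mc} give
\begin{align*}
g(T_\xi X,X)&=\re\bigl(q\,\bar u(X)\,du(\xi,X)+p\,\bar v(X)\,dv(\xi,X)\bigr)\\
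&=(p-q)\re\bigl(\bar u(X)\,v(X)\bigr).
\end{align*}
For $X=e_0+e_2$ this equals $(p-q)/\sqrt{pq}$, which is non-zero when $p\neq q$.
\end{proof}

\end{document}
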